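# Robust Learning of Bayesian Networks with Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to learn a Bayesian network with hidden variables when an adversary corrupts an $\epsilon$-fraction of the samples. We give an algorithm with dimension-independent error for every balanced discrete network on a known graph of bounded degree and treewidth. Any set of variables may be hidden, and there is no assumption of full rank, identifiability or weak dependence. The algorithm reaches total variation error $\epsilon+\eta$, which is optimal including the constant, in time $\exp(\mathrm{poly}(\log n,1/\eta))$. It reaches squared Hellinger error $O(\epsilon)+\eta$ in time $\exp(\mathrm{polylog}(n/\eta))$. The main tool is a structure theorem: from any distribution with constant overlap with the model, one can build a subspace of quasi-polynomial dimension that nearly contains the square root of the model's density.

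## 1 Introduction

Many widely used graphical models, including phylogenies and hidden Markov models, have unobserved variables. Provable algorithms for them typically recover the hidden parameters by inverting matrices of observed moments [MR06, HKZ12]. These matrices can be polynomially ill-conditioned in the number of variables, so the guarantees tolerate only an inverse polynomial fraction of outliers.

Cheng, Diakonikolas, Kane and Stewart [CDKS18] showed that *fully observed* Bayesian networks on a known graph can be learned with a constant fraction of outliers, with error independent of the dimension. They named hidden variables as a direction for future work. Their method filters the data using one statistic for each conditional probability. With hidden variables these statistics cannot be computed, and the parameters need not even be identifiable.

**Question 1.** *Can a graphical model with many hidden variables be learned efficiently, with dimension-independent error, when a constant fraction of the data is corrupted?*

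We give a positive answer, in quasi-polynomial time, for balanced networks of bounded degree and treewidth.

### 1.1 Formal Setting and Our Results

Our corruption model allows both misspecification and an adaptive adversary.

**Definition 1 ($\epsilon$-Corrupted Samples).** Let $\epsilon=\epsilon_1+\epsilon_2$. An *$\epsilon$-corrupted sample* of size $N$ from $P$ is produced in two steps. First, $N$ independent points are drawn from a distribution within total variation distance $\epsilon_1$ of $P$. Then an adversary who sees these points replaces at most $\epsilon_2N$ of them.

**Bayesian Networks.** A network is *$c$-balanced* if every entry of its conditional probability tables is at least $c$. Its *moral graph* joins each variable to its parents, and joins any two parents of a common child. A known subset of the variables is observed and the rest are hidden.

**Our Results.**

**Theorem 2 (Main).** *Fix $c>0$ and constant bounds on the alphabet size and on the degree and treewidth of the moral graph. Let $P$ be the law of the observed variables of a $c$-balanced Bayesian network with $n$ variables, and let $\epsilon\le1/2$. There is an algorithm that takes the graph, $\eta\in(0,1)$, and an $\epsilon$-corrupted sample of size $N$ from $P$. It runs in time $\mathrm{poly}(N)$ and outputs a distribution $Q$ such that, with probability at least $9/10$:*

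1. *$d_{TV}(P,Q)\le\epsilon+\eta$, for $N=\exp(\mathrm{poly}(\log n,1/\eta))$;*
2. *$\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2\le3\epsilon+\eta$, for $N=\exp(\mathrm{polylog}(n/\eta))$.*

The algorithm does not need to know $\epsilon$. Its output is a procedure that evaluates and samples $Q$ in time $\mathrm{poly}(N)$, and $Q$ need not be a network on the given graph. We count exact operations on real numbers.

The proof also covers Markov random fields on such graphs at any fixed temperature, and observations made through arbitrary unknown per-variable channels. In particular, it covers latent tree models with arbitrary emissions whose transition matrices have entries at least $c$, even if these matrices are singular.

The error in part 1 is optimal, since $\mathrm{Bernoulli}(1/2\pm\epsilon)$ are $2\epsilon$ apart and both are $\epsilon$-close to a fair coin. Statistical query algorithms need superpolynomial resources to reach error $O(\epsilon)$ even for binary product distributions [DKS22, ADKL25]. Balance cannot simply be dropped, because unrestricted four-state hidden Markov models encode noisy parity [MR06]. We do not obtain polynomial time or polynomial sample size, and we do not know whether they are possible for fixed $\eta$.

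**Related Work.** Efficient robust estimation in high dimensions began with [DKK+16, LRV16]. Dimension-independent guarantees are known for product distributions [DKK+16, ADKL25], fully observed Bayesian networks [CDKS18, CL21], and fully observed Ising models under Dobrushin's condition [DKSS21]. These algorithms run in polynomial time. Robust algorithms for mixtures, such as those in [DKK+16], handle a single hidden variable.

From clean samples, latent trees can be learned in polynomial time if they have two states [CGG01, KDDC23] or are nonsingular [MR06], even with unknown topology. The structure-learning algorithms of [ZT21] for Gaussian latent trees tolerate about $\sqrt N$ corrupted samples. We know of no earlier subexponential-time algorithm with dimension-independent error for discrete latent trees.

Several ingredients are borrowed. Building a small subspace around the answer by merging adjacent blocks follows the *viable sets* used for ground states of spin chains [ALVV17]. Agnostic algorithms for tensor networks [BBK+24, CC26] also work with nested subspaces, but use quantum copies of the state. Robustness of maximum likelihood over convex models is known [BB18], and we fit by a standard greedy iteration [LB99]. We also use barycentric spanners [AK04] and heavy paths [ST83].

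### 1.2 Overview of Algorithmic Techniques

Suppose we knew a subspace of moderate dimension that nearly contains $\sqrt P$. Mixtures of squares of its elements form a convex class, and maximum likelihood over this class is robust. If we can also approximate the complex powers $P^{1/2+i\omega}$, then Fourier inversion lets us approximate the optimal test between $P$ and our hypothesis. This gives error $\epsilon+\eta$.

The problem is to find the subspace. We work by divide and conquer, so we may assume rough estimates of the two halves of the model. Three ideas turn these into the subspace.

First, we condition a rough estimate on one of its own samples. By a chain rule, the squared Hellinger errors on disjoint pieces of the tree then have bounded sum. Most pieces are therefore known very accurately.

Second, we must describe how a piece depends on its hidden boundary, although we only know its observed law. The influence of one distant subtree decays exponentially, but there are exponentially many subtrees, and at low temperature their influences accumulate. We show that they can accumulate only in directions in which the subtrees are correlated with each other. Those directions can be read off the estimate. The remaining directions are nearly orthogonal, so their *total* influence decays.

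Third, it is unlikely that many pieces need correction at once. A recursion over error scales then shows that products of polylogarithmically many known local functions suffice.

**Organization.** Section 2 reduces the problem to trees and collects basic tools. Section 3 presents the algorithm and the structure of its analysis, and Section 4 lists open problems. The appendices prove all lemmas.

## 2 Technical Preliminaries

It is convenient to put the hidden variables on the edges of a tree.

**Definition 3 (Tree Models).** Take a tree with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. Each vertex $v$ has an observed value $x_v$ and each edge $e$ has a hidden value $z_e$, in alphabets of size at most $k$. A *tree model* is a distribution
$$P(x)\propto\sum_z\prod_vA_v(x_v,z_{\partial v}),\qquad A_v(a,z)\ge c\,A_v(a,z')\ge0\quad\text{for all }a,z,z'.$$
Here $\partial U$ denotes the set of edges with exactly one endpoint in $U$.

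**Lemma 4.** *The distribution in Theorem 2 is a tree model with constant $k,\Delta,c$, on a tree with at most $n$ vertices that can be computed in polynomial time.*

From now on $P$ is a tree model, and implicit constants depend only on $k,\Delta,c$. We assume that $\eta$ is a sufficiently small positive number. We also assume that all $A_v$ are positive, since adding a tiny constant to them increases $\epsilon_1$ by at most $\eta$.

Root the tree. Call a child with the largest subtree *heavy*, choosing one per vertex, and call the edges to other children *light*. Order the vertices by preorder, visiting the heavy child last. *Intervals* refer to this order. We write $P_I$ for the marginal on an interval $I$.

A distribution on an interval is *sequential* if it is given by a procedure that computes the law of each symbol given the earlier ones, with all these probabilities at least $\eta/(nk)$.

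Write $\|\cdot\|$ for the $\ell_2$ norm and $d_H(P,Q)=\|\sqrt P-\sqrt Q\|$. The *affinity* of $P$ and $Q$ is $\sum\sqrt{PQ}=1-d_H^2/2$. Recall that $d_H^2/2\le d_{TV}\le d_H$.

**Fact 5.** *For positive distributions $P,Q$ and real $\omega$:*

- *(a) $\mathbb E_P\min(1,\log^2(P/Q))=O(d_H^2)$.*
- *(b) $\|P^{1/2+i\omega}-Q^{1/2+i\omega}\|=O((1+|\omega|)d_H)$.*
- *(c) If $y$ is a block of coordinates, then $\mathbb E_{y\sim Q}\,d_H^2(P(\cdot|y),Q(\cdot|y))\le4d_H^2(P,Q)$.*

The next lemma spreads the error of a rough estimate over intervals. Put $N_1=\lceil(n/\eta)^3\rceil$.

**Lemma 6.** *Let $P,Q$ be positive distributions on an interval, with affinity at least $1/(5k)$. Draw $N_1$ samples $y$ from $Q$. For each subinterval $U$, let $\delta_U$ be the minimum over these samples of $d_H(P(x_U|y_{<U}),Q(x_U|y_{<U}))$. Except with probability $O(\eta/n)$, every family of disjoint intervals satisfies $\sum\delta_U^2=O(1)$.*

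Finally, we compare spectral projections.

**Lemma 7.** *If $K\succeq K'\succ0$, then for all vectors $v$ and all $t,t'$,*
$$\|\mathbf 1[-\log K>t+t']v\|^2\le2\|\mathbf 1[-\log K'>t]v\|^2+2e^{-t'}\|v\|^2 .$$

## 3 Robust Learning Algorithm

The algorithm has a parameter $\lambda\ge10\log(n/\eta)$. It accesses the data only by drawing from $\widehat P$, the uniform distribution on the corrupted sample. Call a test $T$ with values in $[0,1]$ *accurate* if
$$\mathbb E_PT\le\mathbb E_{\widehat P}T+\epsilon+\eta .$$

### 3.1 Main Technical Lemma and Proof of Theorem 2

**Proposition 8 (Merging).** *Let $I$ be the union of adjacent intervals $I_1,I_2$. Let $Q_j$ be sequential, with affinity at least $1/(5k)$ with $P_{I_j}$. Algorithm* Merge *returns a sequential distribution $Q$ on $I$. Running it, or computing one conditional of $Q$, takes $\exp(\lambda^{O(1)})$ operations and calls to $Q_1,Q_2$.*

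*There are two tests, determined by $P$ and the run, with the following property. Except with probability $O(\eta/n)$, if both are accurate, then $d_H^2(P_I,Q)\le3\epsilon+O(\sqrt\eta)$. If also $\lambda\ge\eta^{-5}$, then $d_{TV}(P_I,Q)\le\epsilon+O(\eta)$.*

**Proof of Theorem 2.** Split the vertex order recursively into halves. On a single vertex use the uniform distribution, whose affinity with any distribution is at least $k^{-1/2}$. Then apply Merge from the bottom up. Each output has $d_H^2\le8/5$, so its affinity is at least $1/5$ and the induction continues. The recursion has depth $O(\log n)\le O(\lambda)$, so the total time is $\exp(\lambda^{O(1)})$.

It remains to show that the tests are accurate. Let $N_0=\exp(\lambda^{O(1)})$ bound the number of draws from $\widehat P$. Fix all coins of the algorithm except those that select data points. The run is then determined by the $N_0$ points drawn, so at most $2nk^{nN_0}$ tests can arise.

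Take $N=O(nN_0/\eta^2)$. By Hoeffding's inequality and a union bound, with probability $0.99$ all these tests have empirical mean within $\eta$ of their expectation before the adversary acts. Misspecification and replacement together change each mean by at most $\epsilon$. So all the tests are accurate.

The other failure probabilities sum to $O(\eta)$. Take $\lambda=10\log(n/\eta)+\eta^{-5}$ for part 1 and $\lambda=10\log(n/\eta)$ for part 2. Finally, replace $\eta$ by a small multiple of $\eta^2$. ∎

### 3.2 Algorithm Merge

Let $C_0$ be the constant of Proposition 9 below.

**Step 1 (Atoms).** For $j=1,2$, draw $N_1$ samples $y$ from $Q_j$. For each interval $U\subseteq I_j$, let $\mathcal Q_U$ be the list of the laws $Q_j(x_U|y_{<U})$. Draw $N_1$ further samples from each $Q'\in\mathcal Q_U$.

Take any interval $u\subsetneq U$, any $Q''\in\mathcal Q_u$, and any $k^2$ of the further samples from $Q'$, with restrictions $y^1,y^2,\dots$ to $U\setminus u$. Group the values $x_u$ into *cells* according to the integers
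$$\big\lfloor n\log\big(Q'(x_u,y^i)/Q''(x_u)\big)\big\rfloor,\qquad i\le k^2 .$$
Each pair $(\text{cell},Q'')$ is an *atom* on $u$. For each single vertex and each value $a$, the pair $(\{a\},\text{uniform})$ is also an atom. Every interval has at most $N_2=\mathrm{poly}(n/\eta)$ atoms. At *frequency* $\omega$, the atom $(E,Q'')$ stands for the function $\mathbf 1_E\,(Q'')^{1/2+i\omega}$.

**Step 2 (Dictionary).** A *word* of length $j$ on an interval is a product of atoms along a partition of it into $j$ intervals. List all words $\varphi$ on $I$ of length at most $\lambda^{C_0}$, at all frequencies $\omega\in e^{-\lambda}\mathbb Z\cap[-\lambda,\lambda]$. Let $d$ be the size of the list. Let $\nu$ be the average of the $d$ underlying product distributions, so that $\sum_\varphi|\varphi|^2\le d\nu$.

**Step 3 (Fit).** Set $R=2\lambda\exp(\lambda^{C_0})$, $\theta=\eta/R^2$, $Z=2d/\theta$ and $\gamma=\eta^3/(2Z^2)$. Start with $Q=\nu$ and repeat the following.

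- For $a\in\mathbb C^d$, write $f_a=\sum_\varphi a_\varphi\,\varphi\,Q^{-i\omega(\varphi)}$. By sampling, estimate the Hermitian forms $M_0(a)=\|f_a\|^2$ and $M_1(a)=\mathbb E_{\widehat P}[|f_a|^2/Q]$ to within $\eta\theta\|a\|^2$.
- Maximize $\widehat M_1(a)$ subject to $\widehat M_0(a)+2\theta\|a\|^2\le1$. This is an eigenvalue problem.
- If the maximum is at most $1+2\eta$, stop. Otherwise set $Q\leftarrow(1-\gamma)Q+\gamma(\eta\nu+|f_a|^2)$.

**Step 4 (Output).** Return a sequential approximation to the normalization of $Q$, as described in Appendix B.6.

The main work is to show that the dictionary is rich enough.

**Proposition 9 (Structure).** *There is a constant $C_0$ such that, under the hypotheses of Proposition 8, the following holds except with probability $O(\eta/n)$. For every $|\omega|\le\lambda$, the function $P_I^{1/2+i\omega}$ is within $\ell_2$ distance $e^{-\lambda}$ of a linear combination of words at frequency $\omega$. The words have length at most $\lambda^{C_0}$, and the coefficient vector has norm at most $\exp(\lambda^{C_0})$.*

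**Setup and Structural Lemmas.** The objects below are used only in the analysis. Fix $\omega$ and set
$$s=\tfrac12+i\omega,\qquad r=\lambda^{30},\qquad\sigma=r^{-2},\qquad L=\lceil(6/c)\log r\rceil,\qquad c_0=c^4/k^2 .$$

*Pieces.* A *segment* consists of consecutive vertices of a heavy path, called its *spine*, together with the subtrees attached to them by light edges. It is an interval with at most two boundary edges.

Given a segment $U$ with more than one vertex, *expose* the first $L$ and last $L$ spine vertices, or the whole spine if it has at most $2L+1$ vertices. Also expose the top $L$ levels of each light subtree attached to an exposed spine vertex. The *children* of $U$ are:

- the exposed vertices, as singletons;
- the subtrees remaining below the exposed levels (*pendant* children);
- the two segments obtained by halving the unexposed part of the spine, if there is one (*middle* children).

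The *pieces* are the whole tree and its iterated children. A piece is *large* if it has more than one vertex. A piece has at most $B=\Delta^{O(L)}=\lambda^{O(1)}$ children. The hierarchy has depth $H=O(\log^2n)$, since each step halves a spine or crosses a light edge. Every path from $\partial U$ to the boundary of a large piece strictly inside $U$ passes through at least $L$ exposed vertices.

*Weights.* For a large piece $U\subseteq I_j$, let $Q_U\in\mathcal Q_U$ attain the minimum $\delta_U$ of Lemma 6. Let $P_U$ be the law of $x_U$ under $P$ given the same prefix. Define the *weight*
$$w_U=|U|/n+\max\textstyle\sum_u\delta_u^2,$$
where the maximum is over families of disjoint large pieces $u\subseteq U$. Weights are superadditive. By Lemma 6, disjoint pieces have total weight $O(1)$.

*Messages.* Let $m_U(x_U)$ be the posterior law of $z_{\partial U}$ given $x_U$ and that prefix. It has at most $k^2$ entries, and each lies in $[c_0,1]$ (Appendix B.1). Let $\Omega_\sigma$ be the set of complex vectors whose entries are at distance less than $\sigma$ from $[c_0,1]$. For $g$ holomorphic on $\Omega_\sigma$, put
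$$\Phi_U(g)(x_U)=P_U(x_U)^s\,g(m_U(x_U)).$$

*Costs.* Let $\beta=1/(4nN_2)$. For an interval $U$ define
$$K_U=\sum_{\text{words }\varphi\text{ on }U}\beta^{\mathrm{length}(\varphi)}\varphi\varphi^*,\qquad C_U=-\log K_U .$$
Words of length $j$ contribute at most $4^{-j}$ to the trace. Words of single-vertex atoms span the space, so $K_U\succ0$. For any partition of $U$ into intervals $u$, we have $K_U\succeq\bigotimes_uK_u$.

For disjoint $u$, the operators $C_u$ commute. Given a vector $v$, we write $\Pr_v[\,\cdot\,]$ for the squared norm of its projection onto a joint spectral event of these operators. This is a measure of total mass $\|v\|^2$, so union bounds apply. For a large piece define the *tail*
$$T_U(t)=\sup_{|g|\le1\text{ on }\Omega_\sigma}\ \Pr{}_{\Phi_U(g)}[C_U>t].$$
Let $t_0$ be a sufficiently large multiple of $\log(n/\eta)$. A singleton has $C_u\preceq t_0$, so we set its tail to $0$ for $t\ge t_0$.

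In the next two lemmas, $U$ is a large piece in $I_1$ or $I_2$, and $\Pr$ refers to $\Phi_U(g)$ with $|g|\le1$. The first says that high costs on disjoint pieces behave almost independently.

**Lemma 10.** *There is $C_1=\lambda^{O(1)}$ such that, for any nonempty family $\mathcal R$ of at most $r$ disjoint large pieces strictly inside $U$,*
$$\Pr[C_u>t_u\text{ for all }u\in\mathcal R]\le\prod_{u\in\mathcal R}C_1T_u(t_u).$$

The second is the key contraction. Its left side sums over all the children, while its right side involves only a maximum.

**Lemma 11.** *Except with probability $O(\eta/n)$, for all such $U$, all $|\omega|\le\lambda$ and all $t\ge t_0$,*
$$\sum_{u\text{ child of }U}\Pr[C_u>t]\le r^{-1}\max_uT_u(t)+\lambda^{O(1)}w_U^{1/8}.$$

**The Case of Moderate Accuracy.** Now choose $b=\lambda^{O(1)}$ larger than $BH$, than $(16BrC_1)^2$, and than $100$ times the factor $\lambda^{O(1)}$ in Lemma 11. Put $t_*=2r\log b$. Lemma 7 gives, for any partition of $U$ into pieces,
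$$T_U(t+t_*)\le2\sup_g\Pr\Big[\sum_uC_u>t\Big]+2b^{-2r}.\tag{1}$$
Iterating Lemmas 10 and 11 brings the tail down to a fixed power of the weight.

**Lemma 12.** *There is $t_1=\lambda^{O(1)}$, with $t_1\ge t_0$, such that $T_U(t_1)\le b\,w_U^{1/8}$ for all large pieces in $I_1$ or $I_2$.*

**The Case of High Accuracy.** A recursion over weight scales removes the dependence on the weight.

**Lemma 13.** *There is $t_2=\lambda^{O(1)}$ such that $T_U(t_2)\le b^{-\lfloor3\lambda\rfloor}$ whenever $w_U\le b^{-200}$.*

Appendix B.5 deduces Proposition 9 from Lemma 13. Appendix B.6 deduces Proposition 8 and bounds the running time.

## 4 Conclusions and Future Directions

For balanced networks of bounded degree and treewidth, optimal robustness is achievable in quasi-polynomial time whichever variables are hidden. Two problems stand out. The first is to obtain polynomial time for fixed $\eta$, which would require sharper versions of Lemmas 11–13. The second is to remove the assumption that the graph is known. The algorithm uses the tree only through its vertex order, but we do not know how to find a suitable order from corrupted data.

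## Appendix A: Omitted Proofs from Section 2

**Proof of Lemma 4.** A graph of bounded degree and treewidth has a partition of its vertices into bags of bounded size such that contracting the bags gives a forest [Woo09]. Such a partition can be found in polynomial time [BGJ24]. Apply this to the moral graph. The forest has bounded degree, and we can join its components into a tree of bounded degree.

A variable and its parents form a clique, so they lie in one bag or in two adjacent bags. The joint law is therefore a product of bag factors and of edge matrices $\Psi_e$ with entries in $[c',1]$, where $c'=c^{O(1)}$.

Suppose $\Psi_e$ has $q$ rows. Put $M=(1-c'/2)I+\frac{c'}{2q}\mathbf 1\mathbf 1^\top$ and write $\Psi_e=M\,(M^{-1}\Psi_e)$. The entries of $M$ lie in $[c'/(2q),1]$, and those of $M^{-1}\Psi_e$ lie in $[c'/2,2]$. Let $z_e$ be the summation index in this matrix product.

Let $A_v$ be the sum, over states of bag $v$ consistent with $x_v$, of the bag factor times the adjacent matrix entries. Each summand satisfies the inequality in Definition 3 with a constant in place of $c$, so the sum does too. This remains true if each summand is multiplied by an emission probability. ∎

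**Proof of Fact 5.** Part (a) follows from $|1-e^{-u/2}|\ge\frac13\min(1,|u|)$. For (b), use (a) and
$$|P^{1/2+i\omega}-Q^{1/2+i\omega}|\le|\sqrt P-\sqrt Q|+\sqrt P\min(2,|\omega\log(P/Q)|).$$
For (c), note that
$$\sqrt{Q(y)}\,d_H(P(\cdot|y),Q(\cdot|y))\le\|\sqrt{P(\cdot,y)}-\sqrt{Q(\cdot,y)}\|+|\sqrt{P(y)}-\sqrt{Q(y)}|.$$
The last term is at most the one before it. Square and sum over $y$. ∎

**Proof of Lemma 6.** Put $p=1/(100k^2)$. The affinity is at most $\sqrt p+\sqrt{Q(P/Q\ge p)}$, so $Q(P/Q\ge p)\ge p$.

Let $e_U(y)$ be the distance between the two conditional laws, and let $\alpha_U=1-e_U^2/2$ be their affinity. For any partition into intervals, summing out the intervals from last to first gives
$$\mathbb E_Q\Big[\sqrt{P/Q}\,\Big/\prod_U\alpha_U\Big]=1 .$$
By Markov's inequality, with $Q$-probability at least $p/2$ we have both $P/Q\ge p$ and $\prod\alpha_U\ge p^{3/2}/2$. On this event $\sum e_U^2=O(1)$.

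Let $q_U$ be the least number with $Q(e_U\le q_U)\ge p/(4n)$. The events $e_U<q_U$ have total probability below $p/4$ over the partition. Hence $\sum q_U^2=O(1)$ for every partition, and so for every disjoint family. Finally, $\delta_U\le q_U$ for all $U$ except with probability $n^2e^{-pN_1/(4n)}=O(\eta/n)$. ∎

**Proof of Lemma 7.** Let $\Pi=\mathbf 1[-\log K>t+t']$. Write $\mathbf 1[-\log K'\le t]v=K'^{1/2}a$ with $\|a\|^2\le e^t\|v\|^2$. Then $\|\Pi K'^{1/2}\|^2\le\|\Pi K\Pi\|\le e^{-t-t'}$. The triangle inequality finishes the proof. ∎

## Appendix B: Omitted Proofs from Section 3

### B.1 Factorization and Joint Tails

Let $\mathcal R$ be a family of disjoint large pieces strictly inside $U$. Let $y$ be an assignment to the rest of $U$.

Multiply the factors in $u\in\mathcal R$ and sum over the internal edges of $u$. The result is $P_u(x_u)\,m_u(x_u)[z_{\partial u}]$ times a positive function of $z_{\partial u}$ alone. Hence there is an array $\psi\ge0$, depending on $y$, such that
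$$P_U(x_{\mathcal R},z\mid y)=\psi(z)\prod_{u\in\mathcal R}P_u(x_u)\,m_u(x_u)[z_{\partial u}],$$
where $z$ ranges over values of the boundary edges of $U$ and of the pieces in $\mathcal R$.

For arbitrary vectors $m=(m_u)$, put $\kappa(m)=\sum_z\psi(z)\prod_um_u[z_{\partial u}]$. Let $\pi_m(z)$ be the summand divided by $\kappa(m)$, and let $F(m)$ be its marginal on $\partial U$. At $m_u=m_u(x_u)$ we have
$$P_U(x_{\mathcal R}\mid y)=\kappa(m)\prod_uP_u(x_u),\qquad m_U=F(m).\tag{2}$$

Suppose all entries of $m$ lie in $[c_0,1]$. Then $\pi_m$ is a marginal of a model on the tree in which each $u\in\mathcal R$ is contracted to one vertex. The exposed vertices keep their factors, and the outside of $U$ contributes one factor for each edge of $\partial U$.

Changing the value on one edge of $\partial U$ changes the probability by a factor of at most $c^{-2}$. So the entries of $F(m)$ lie in $[c_0,1]$. The same argument with $\mathcal R$ empty gives this bound for every message. Summing (2) over $x_{\mathcal R}$ then gives $1\le\sum_z\psi(z)\le c_0^{-|\mathcal R|}$, and hence $c_0^{|\mathcal R|}\le\kappa(m)\le c_0^{-|\mathcal R|}$.

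Orient the contracted tree away from any edge. At an exposed vertex, Definition 3 shows that the law of the outgoing edges, given the incoming edge $e$, dominates $c$ times a law that does not depend on $z_e$. This remains true after conditioning on the other edge of $\partial U$. It has two consequences.

First, if $f$ is a function of the outgoing edges, then
$$\mathrm{Var}(\mathbb E[f|z_e])\le(1-c)\mathrm{Var}(f).\tag{3}$$
To see this, write the kernel as $c$ times a fixed law plus $(1-c)K'$. The left side is at most $(1-c)^2\,\mathbb E\,K'(f-\mathbb Ef)^2$, and $(1-c)K'$ is dominated by the kernel.

Second, consider two values of $z_{\partial U}$ that differ on one edge. The two conditional laws can be coupled so that the disagreement dies with probability at least $c$ at each exposed vertex. It then reaches a given boundary edge of $\mathcal R$ with probability at most $(1-c)^L$. So for any function $f$ of those edges and any value $z^0$,
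$$|\mathrm{Cov}_{\pi_m}(\mathbf 1[z_{\partial U}=z^0],f)|=O(|\mathcal R|(1-c)^L)\,\|f\|_\infty .\tag{4}$$
Recall that $(1-c)^L\le r^{-6}$.

**Proof of Lemma 10.** Put $G(m)=g(F(m))\,\kappa(m)^s$ and $\Pi_u=\mathbf 1[C_u>t_u]$. By (2), the quantity to be bounded is
$$\mathbb E_y\Big\|\Big(\bigotimes_u\Pi_u\Big)\Big(G\cdot\prod_uP_u^s\Big)\Big\|^2 .$$

Let each $m_u$ lie in $\Omega_{3\sigma}$. Write $m_u=m_u^0(1+e_u)$ entrywise, where $m_u^0$ has entries in $[c_0,1]$ and $|e_u|\le3\sigma/c_0$. Then $f=\prod_u(1+e_u[z_{\partial u}])$ satisfies $\|f-1\|_\infty=O(r\sigma)=O(1/r)$. With expectations under $\pi_{m^0}$,
$$\kappa(m)=\kappa(m^0)\,\mathbb Ef,\qquad(F(m)-F(m^0))[z^0]=\mathrm{Cov}(\mathbf 1[z_{\partial U}=z^0],f-1)/\mathbb Ef .$$
By (4), the last expression is at most $\sigma/2$ in absolute value. Also $|\omega\arg\kappa(m)|=O(\lambda/r)$. So $G$ is holomorphic on $\Omega_{3\sigma}^{\mathcal R}$ and bounded by $2c_0^{-|\mathcal R|/2}$.

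Apply Cauchy's formula in every coordinate, on the contour at distance $2\sigma$ from $[c_0,1]$. This writes $G$ as an integral of products $\prod_ug_u(m_u)$ against a measure of total variation $O(1)^{|\mathcal R|}$. Each $g_u$ is a product of at most $k^2$ Cauchy kernels, so $|g_u|\le\sigma^{-k^2}$ on $\Omega_\sigma$. The triangle inequality gives the lemma with $C_1=O(\sigma^{-2k^2})$. ∎

### B.2 Proof of Lemma 11

Put $\delta=\sqrt{w_U}\ge n^{-1/2}$. We may assume $\delta\le1$. Both $\delta_U$ and the $\delta_u$ of the children are at most $\delta$.

For a large child $u$ and a *context* $y=x_{U\setminus u}$, apply B.1 with $\mathcal R=\{u\}$. It gives
$$\kappa(m)=\langle h_y,m\rangle,\qquad F(m)=\Gamma_ym/\langle h_y,m\rangle,$$
for a matrix $\Gamma_y$ and a vector $h_y\ge0$ whose entries sum to a number in $[1,1/c_0]$.

**Step 1: What the cells reveal.** Call $y$ *good* if $d_H^2(P_U(\cdot|y),Q_U(\cdot|y))\le\delta$. By Fact 5(c), a context drawn from $Q_U$ is good with probability at least $1-4\delta$.

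Among the good contexts sampled from $Q_U$ by the algorithm, choose linearly independent vectors $h_y$ that maximize first their number and then their volume. Let $W$ have these vectors as its rows. Call a context *covered* if $h_y$ is a combination of the rows with coefficients in $[-1,1]$.

By Cramer's rule, a fresh good context that is not covered would belong to every optimal choice among the $N_1+1$ contexts. At most $k^2$ contexts can have this property. By symmetry, the event therefore has probability at most $k^2/(N_1+1)$. Apply Markov's inequality and a union bound over the $O(n)$ pairs $(U,u)$. Except with probability $O(\eta/n)$, the conditional probability of the event given the samples is at most $1/n$ for every pair. Since $d_{TV}(P_U,Q_U)\le\delta$,
$$P_U(y\text{ is not covered})=O(\delta).\tag{5}$$

Use the cells defined by $Q'=Q_U$, $Q''=Q_u$ and a tuple containing the chosen contexts. Draw $x_u\sim P_u$, and draw $\tilde x_u$ from $P_u$ conditioned on the cell of $x_u$. Write $m$ and $\tilde m$ for their messages.

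For a chosen context, $\langle h_y,m\rangle=P_U(x_u|y)/P_u(x_u)$ lies in $[c_0,1/c_0]$. Clip $Q_U(x_u|y)/Q_u(x_u)$ to this range. By Fact 5(a), applied to the numerators and to the denominators, the clipped ratio has mean squared error $O(\delta)$. It varies by $O(1/n)$ within a cell. Hence
$$\mathbb E\|W(m-\tilde m)\|^2=O(\delta).\tag{6}$$

**Step 2: The remaining directions.** Put
$$J=\mathbb E\,mm^\top,\qquad Y=JW^\top(WJW^\top+\delta I)^{-1},\qquad S=J-YWJ .$$
Direct calculation gives
$$S=\mathbb E(m-YWm)(m-YWm)^\top+\delta YY^\top,\qquad S\preceq J,\qquad WSW^\top\preceq\delta I .$$
Let $p_u$ project onto the eigenvectors of $S$ with eigenvalue at least $\delta^{1/4}$. The first identity gives $\|(I-p_u)Y\|^2\le\delta^{-3/4}$ and $\mathbb E\|(I-p_u)(m-YWm)\|^2\le k^2\delta^{1/4}$. Together with (6), this gives
$$\mathbb E\|(I-p_u)(m-\tilde m)\|^2=O(\delta^{1/4}).\tag{7}$$
Since $p_u\preceq\delta^{-1/4}S$, we also have $p_u\preceq\delta^{-1/4}J$ and $Wp_uW^\top\preceq\delta^{3/4}I$. By (5), every unit vector $\xi$ in the range of $p_u$ satisfies
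$$\mathbb E_{y\sim P_U}\langle h_y,\xi\rangle^2=O(\delta^{3/4}).\tag{8}$$

**Step 3: These directions are nearly uncorrelated.** For an assignment $x$ to $U$, let $\pi_x$ be the posterior law of the hidden edges. For a vector $\xi$ associated with $u$, put
$$a_\xi=\xi[z_{\partial u}]\,/\,m_u(x_u)[z_{\partial u}] .$$
Then $|a_\xi|=O(\|\xi\|)$ and $\mathbb E_{\pi_x}a_\xi=\langle h_y,\xi\rangle/\langle h_y,m_u(x_u)\rangle$.

Take distinct large pendant children $u,u'$ and unit vectors $\xi,\xi'$ in the ranges of $p_u,p_{u'}$. Fix the values $y''$ on the rest of $U$. By B.1, $\kappa=m_u^\top\Theta m_{u'}$ for a matrix $\Theta$, and $\mathbb E_{\pi_x}[a_\xi a_{\xi'}]=\xi^\top\Theta\xi'/\kappa$. The bound $p_{u'}\preceq\delta^{-1/4}J$, with $J$ taken for $u'$, gives
$$(\xi^\top\Theta\xi')^2\le\delta^{-1/4}\,\mathbb E_{x'\sim P_{u'}}\big(\xi^\top\Theta m_{u'}(x')\big)^2 .$$
Now $\Theta m_{u'}(x')$ equals $h_{(x',y'')}$ times $P_U(x'|y'')/P_{u'}(x')$, and this ratio is bounded above and below by constants. Averaging over $y''$ and using (8) gives $\mathbb E(\xi^\top\Theta\xi')^2=O(\delta^{1/2})$.

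Let $\chi(x)$ be the maximum of $|\mathrm{Cov}_{\pi_x}(a_\xi,a_{\xi'})|$ over all such $u,u',\xi,\xi'$. Sum over pairs of children and over orthonormal bases, and use (8) for the product of the means. We obtain
$$\mathbb E_{x\sim P_U}\chi(x)=O(B^2\delta^{1/4}).\tag{9}$$

**Step 4: Their total influence decays.** Fix $x=(x_u,y)$. Put $m'=m_u(x_u)$ and $\Lambda_u(x)=\Gamma_y-F(m')h_y^\top$. Then
$$F(m)=F(m')+\frac{\Lambda_um}{\langle h_y,m\rangle},\qquad(\Lambda_u\xi)[z^0]=\langle h_y,m'\rangle\,\mathrm{Cov}_{\pi_x}(\mathbf 1[z_{\partial U}=z^0],a_\xi).\tag{10}$$
By (4), $\|\Lambda_u\|=O((1-c)^L)$. This bound suffices for the two middle children.

Group the large pendant children by the light edge $e_0$ through which they attach to the spine. There are $O(L)$ groups. Fix a group and a value $z^0$, and put $f=\mathbf 1[z_{\partial U}=z^0]$. Let $\xi_u$ be the vector in the range of $p_u$ that represents the functional $\xi\mapsto\mathrm{Cov}(f,a_\xi)$ on that range. Put $V=\sum_u\|\xi_u\|^2$.

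For an edge $e$, let $A^e$ be the sum of $a_{\xi_u}$ over the children in the group that lie below $e$, and put $\bar A^e=\mathbb E[A^e|z_e]$. Suppose $e$ enters an exposed vertex with outgoing edges $e_i$. By (3) and the Markov property,
$$\mathrm{Var}\,\bar A^e\le(1-c)\Big(\sum_i\mathrm{Var}\,\bar A^{e_i}+\sum_{i\ne j}\mathrm{Cov}(A^{e_i},A^{e_j})\Big).$$
Iterate this through the $L$ exposed levels. Each pair of children contributes at only one vertex, so
$$\mathrm{Var}\,\bar A^{e_0}\le O((1-c)^L)V+\chi\Big(\sum_u\|\xi_u\|\Big)^2=O((1-c)^L+B\chi)\,V .$$
On the other hand, $V=\mathrm{Cov}(f,A^{e_0})=\mathrm{Cov}(f,\bar A^{e_0})$, so $V^2\le\mathrm{Var}\,\bar A^{e_0}$. Hence $V=O((1-c)^L+B\chi)$. Summing over $z^0$ and the groups, and using (9), gives
$$\mathbb E_{x\sim P_U}\sum_u\|\Lambda_u(x)p_u\|^2=O\big(Lr^{-6}+LB^3\delta^{1/4}\big).\tag{11}$$

**Step 5: Conclusion.** Put $\Pi_u=\mathbf 1[C_u>t]$ and $G_y(m)=g(F(m))\langle h_y,m\rangle^s$. By (2),
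$$\Pr[C_u>t]=\mathbb E_{y\sim P_U}\|\Pi_u\Phi_u(G_y)\|^2 .$$
For a reference point $x=(x_u,y)$, define
$$G^0(m)=g\Big(F(m')+\frac{\Lambda_u(I-p_u)m}{\langle h_y,m\rangle}\Big)\langle h_y,m\rangle^s .$$
For $m\in\Omega_\sigma$ we have $|\langle h_y,m\rangle|\ge c_0/2$ and $|\langle h_y,m\rangle^s|=O(1)$. The arguments of $g$ in $G_y$ and $G^0$ both lie within $\sigma/2$ of $F(m')$, where the gradient of $g$ is $O(1/\sigma)$. By (10), $|G_y-G^0|=O(\|\Lambda_up_u\|/\sigma)$ on $\Omega_\sigma$. Therefore
$$\|\Pi_u\Phi_u(G_y-G^0)\|^2=O(\sigma^{-2}\|\Lambda_up_u\|^2)\,T_u(t).\tag{12}$$

On real messages, $G^0$ is bounded by $O(1)$ and is an $O(\lambda)$-Lipschitz function of $(I-p_u)m$ and $\langle h_y,m\rangle$. Let $\bar G$ be its average under $P_u$ on each cell. If $y$ is covered, then (6) and (7) give $\|P_u^s(G^0-\bar G)\|^2=O(\lambda^2\delta^{1/4})$. By Fact 5(b), $\|(P_u^s-Q_u^s)\bar G\|^2=O(\lambda^2\delta^2)$.

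The function $Q_u^s\bar G$ is a combination of atoms with bounded coefficients. Since $K_u\succeq\beta\sum\varphi\varphi^*$, summed over the atoms on $u$, we get $\|\Pi_uQ_u^s\bar G\|^2=O(N_2e^{-t}/\beta)\le1/n$ for $t\ge t_0$. By (5), uncovered contexts contribute $O(\delta)$. Thus
$$\mathbb E_x\|\Pi_u\Phi_u(G^0)\|^2=O(\lambda^2\delta^{1/4}).$$

Average (12) over $x\sim P_U$, sum over $u$, and apply (11). The coefficient of $\max_uT_u(t)$ is $O(\sigma^{-2}Lr^{-6})\le1/r$. All other terms total $\lambda^{O(1)}\delta^{1/4}$. ∎

### B.3 Proof of Lemma 12

Fix $w\ge1/n$, and let $T(t)$ be the largest tail of a piece of weight at most $w$. Children of such pieces also have weight at most $w$. Put $\zeta=bw^{1/8}/100$. It bounds both the additive term in Lemma 11 and $b^{-2r}$.

By (1) and Lemma 11,
$$T(Bt+t_*)\le(2/r)T(t)+4\zeta\qquad(t\ge t_0).$$
After $O(1)$ iterations we get $T(t')\le1/b+8\zeta$ for some $t'=\lambda^{O(1)}$ that does not depend on $w$. If $2/b<16\zeta$, we are done.

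Otherwise put $\tau_\ell=t'+\ell(Bt'+t_*)$ and $q_\ell=2^{1-\ell}/b$. We show by induction that $T(\tau_\ell)\le q_\ell$ as long as $q_\ell\ge16\zeta$. This holds for $\ell=0$. The last admissible $\ell$ is at most $\log_2n$ and gives $T(\tau_\ell)\le32\zeta$, which proves the lemma.

For the inductive step, assign each child the level $\ell_u=\min\{i\ge0:C_u\le\tau_i\}$. If $\sum\ell_u\le\ell-1$, then $\sum C_u\le\tau_\ell-t_*$. Otherwise one of two events occurs.

- Some $\ell_u\ge\ell$. By Lemma 11, this has measure at most $q_{\ell-1}/r+\zeta$.
- There are $j$ children, with $2\le j\le\ell$, and integers $1\le i_u\le\ell_u$ that sum to $\ell$. We have $T(\tau_{i-1})\le4\cdot2^{-i}/b$ for $i\le\ell$. By Lemma 10 and a union bound, this has measure at most $2^{-\ell}\sum_{j\ge2}(4B\ell C_1/b)^j\le q_\ell/16$.

Now (1) gives $T(\tau_\ell)\le4q_\ell/r+q_\ell/8+4\zeta\le q_\ell$. ∎

### B.4 Proof of Lemma 13

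Say that a large piece has *scale $j$* if its weight is at most $b^{-8(j+1)}$. Then $T_U(t_1)\le b^{-j}$ by Lemma 12. No piece has scale $j_*=\max(24,\lceil\log n\rceil)$. Define
$$n_{24}=3\lambda,\qquad n_{j+1}=(1+24/j)\,n_j,$$
$$\mu_{j_*}=0,\qquad\mu_j=(1+24/j)\,\mu_{j+1}+b^9t_1+t_* .$$
The product of the factors $1+24/j$ over $24\le j<j_*$ is at most $\lambda^{24}$. Hence $2n_j+1\le r$ and $\mu_{24}=\lambda^{O(1)}$.

We show, by downward induction on $j\ge24$, that every piece $U$ of scale $j$ satisfies
$$T_U(\mu_j\ell)\le b^{-\ell}\qquad\text{for all integers }1\le\ell\le n_j .$$
The case $j=24$ is the lemma.

If $U$ also has scale $j+1$, the claim follows from the induction hypothesis. Otherwise partition $U$ into its maximal pieces that are singletons or have scale $j+1$. By superadditivity, at most $b^8$ pieces at each depth lie strictly above these parts. So there are at most $BHb^8\le b^9$ parts.

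Give each part the level $\ell_u=\min\{i\ge0:C_u\le t_1+i\mu_{j+1}\}$. Put $\ell'=\lceil\ell/(1-12/j)\rceil$. Then $\ell'-1\le(1+24/j)\ell\le n_{j+1}$ and $\ell'\le r$. For $1\le i\le\ell'$, Lemma 12 and the induction hypothesis give
$$T_u(t_1+(i-1)\mu_{j+1})\le b^{-\max(j+1,\,i-1)}\le b^{1-\max(i,j)} .$$

If $\sum\ell_u\ge\ell'$, then some set of at most $\ell'$ parts has integers $1\le i_u\le\ell_u$ that sum to $\ell'$. Apply Lemma 10 and a union bound. Counting the choices of a part and of its integer $i$, each selected part contributes a factor of at most
$$b^9\,r\,C_1\,b^{1-\max(i,j)}\le b^{-1}\,b^{12-\max(i,j)}\le b^{-1}\,b^{-i(1-12/j)} .$$
Summing over the number of selected parts gives $\Pr[\sum\ell_u\ge\ell']\le2b^{-\ell-1}$.

Outside this event, $\sum C_u\le b^9t_1+(\ell'-1)\mu_{j+1}\le\mu_j\ell-t_*$. By (1), $T_U(\mu_j\ell)\le4b^{-\ell-1}+2b^{-2r}\le b^{-\ell}$. ∎

### B.5 Proof of Proposition 9

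Partition $I$ into the maximal pieces that lie in $I_1$ or $I_2$ and are singletons or have weight at most $b^{-200}$. At most $3H$ pieces straddle an endpoint of $I_1$ or $I_2$. Only $O(Hb^{200})$ pieces inside these intervals have weight above $b^{-200}$. Every part is a child of one of these pieces, so there are at most $b^{202}$ parts.

For a large part $u$, the argument of B.1 gives $P_I(x_u|x_{I\setminus u})=P_u(x_u)\langle h,m_u(x_u)\rangle$, where $h\ge0$ has entries summing to at most $1/c_0$ and at least $1$. The function $\langle h,m\rangle^s$ is holomorphic and $O(1)$ on $\Omega_\sigma$. So for the vector $P_I^s$ we have $\Pr[C_u>t]=O(T_u(t))$.

Take $t_2\ge t_0$ in Lemma 13. A union bound and Lemma 7 give
$$\|\mathbf 1[C_I>t]P_I^s\|\le e^{-\lambda}/2\qquad\text{for }t=b^{202}t_2+t_* .$$
By the definition of $K_I$, the remaining component of $P_I^s$ equals $\sum_\varphi a_\varphi\beta^{\mathrm{length}(\varphi)/2}\varphi$ with $\|a\|\le e^{t/2}$. By Cauchy–Schwarz and the trace bound, words of length above an integer $j$ contribute a vector of norm at most $e^{t/2}2^{-j}$. Taking $j=\lceil t+2\lambda\rceil$ finishes the proof. ∎

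### B.6 Proof of Proposition 8

In this section we write $P$ for $P_I$.

**Termination.** Step 3 maintains $\eta\nu\le Q\le Z\nu$ and $\sum Q\le1+\eta$. Indeed, the constraint on $a$ gives $\|f_a\|\le1$ and $\|a\|^2\le1/\theta$, and hence $|f_a|^2\le d\nu/\theta$.

The forms $M_0$ and $M_1$ are expectations, under $\nu$ and $\widehat P$, of matrices of norm at most $d/\eta$. So $\exp(\lambda^{O(1)})$ samples give all the estimates, except with probability $O(\eta/n)$.

When an update occurs, $M_1(a)\ge1+\eta$. Since $\log(1+u)\ge u-u^2$ for $u\ge-1/2$, the update increases $\mathbb E_{\widehat P}\log(Q/\nu)$ by at least $\gamma\eta-\gamma^2Z^2/\eta^2=\gamma\eta/2$. This quantity lies in $[\log\eta,\log Z]$. The loop therefore stops within $\exp(\lambda^{O(1)})$ rounds, and we abort it if a failed estimate makes it run longer.

Now normalize $Q$. This multiplies $1/Q$ by at most $1+\eta$, and multiplies each $Q^{-i\omega}$ by a constant phase. The stopping rule gives
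$$\mathbb E_{\widehat P}[|f_a|^2/Q]\le\|f_a\|^2+O(\eta)\qquad\text{whenever }\|a\|\le R\text{ and }\|f_a\|\le2 .\tag{13}$$

**Hellinger error.** By Proposition 9, some $f_0$ of this form satisfies $\|f_0-\sqrt P\|\le e^{-\lambda}$. Put $q=|f_0|^2/Q$. The first test is $\min(q,3)/3$. Its accuracy and (13) give
$$\sum|f_0|^2\min(q,3)\le1+3\epsilon+O(\eta).$$
For all $q\ge0$ we have $(\sqrt q-1)^2\le q\min(q,3)-2q+1$. Summing this against $Q$ gives $\||f_0|-\sqrt Q\|^2\le3\epsilon+O(\eta)$. Hence $d_H^2(P,Q)\le3\epsilon+O(\eta)$.

**Total variation error.** Assume $\lambda\ge\eta^{-5}$. Put $\rho=P/Q$ and $\phi(u)=\min(1,\max(0,u/\eta))$. The function $e^{-u/2}\phi(u)$ is bounded by $1$, is $O(1/\eta)$-Lipschitz, and has integral at most $2$.

Convolve it with the Fejér kernel of bandwidth $\lambda$, which has mass $O(1/(\lambda v))$ outside $[-v,v]$. Taking $v=\sqrt{\eta/\lambda}$ shows that the result is uniformly within $O(1/\sqrt{\eta\lambda})=O(\eta^2)$ of the original function. The result has the form $\int_{-\lambda}^\lambda\alpha(\omega)e^{i\omega u}d\omega$ with $|\alpha|\le1$. Substituting $u=\log\rho$ and multiplying by $\sqrt P$ gives
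$$\Big\|\sqrt Q\,\phi(\log\rho)-\int_{-\lambda}^{\lambda}\alpha(\omega)\,P^{1/2+i\omega}\,Q^{-i\omega}\,d\omega\Big\|=O(\eta^2).$$

We have $Q\ge\eta\nu/2$, $\nu\ge(\eta/nk)^n$ and $P(\rho<e^{-u})\le e^{-u}$. So $\|\log\rho\|_{L^2(P)}=O(n\log(n/\eta))$, and rounding $\omega$ to the grid adds error $O(\eta^2)$. By Proposition 9, some $f_1=f_a$ with $\|a\|\le R$ therefore satisfies
$$\|f_1-\sqrt Q\,\phi\|=O(\eta^2),\qquad\text{where }\phi=\phi(\log\rho).$$

The second test is $T=\min\big(1,(|f_1|^2+\eta|f_0|^2)/Q\big)$. By (13), $\mathbb E_{\widehat P}T\le\mathbb E_Q\phi^2+O(\eta)$. We bound $\mathbb E_PT$ from below on two regions.

- On $\{\rho\le4/\eta\}$, the function $|f_1|/\sqrt Q-\phi$ has squared $L^2(P)$ norm $O(\eta^3)$. Also $T\ge\phi^2-2\,\big||f_1|/\sqrt Q-\phi\big|$.
- On $\{\rho>4/\eta\}$, we have $T=1$ whenever $|f_0|^2\ge P/4$. This condition fails with $P$-probability at most $4e^{-2\lambda}$.

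Hence $\mathbb E_PT\ge\mathbb E_P\phi^2-O(\eta)$. Accuracy of $T$ now gives $\sum(P-Q)\phi^2\le\epsilon+O(\eta)$. Since $\phi=0$ where $\rho\le1$ and $\phi=1$ where $\rho\ge e^\eta$,
$$d_{TV}(P,Q)\le\sum(P-Q)\phi^2+e^\eta-1\le\epsilon+O(\eta).$$

**Output and running time.** The distribution $\nu$ is an explicit mixture of products of sequential distributions. So we can compute its prefix probabilities and sample from it given any prefix. Moreover,
$$Q(x_{\le i})=\nu(x_{\le i})\,\mathbb E_\nu[Q/\nu\mid x_{\le i}].$$
Before normalization, $Q/\nu$ lies in $[\eta,Z]$, and it can be evaluated by replaying Step 3.

Estimate each conditional expectation from $\mathrm{poly}(nZ/\eta)$ samples, generated from random seeds that are fixed once and stored. By Hoeffding's inequality and a union bound over all prefixes, every estimate has relative error at most $\eta/n$, except with probability $O(\eta/n)$.

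Normalize the estimates to obtain next-symbol laws, and mix each with the uniform law at weight $\eta/n$. The result is sequential and is within $O(\eta)$ of $Q$ in total variation. This changes $d_H^2(P,Q)$ by $O(\sqrt\eta)$. Each of its conditionals takes $\exp(\lambda^{O(1)})$ operations and calls to $Q_1,Q_2$, as do Steps 1–3. ∎
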